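\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tcolorbox}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\bits}{\{\pm1\}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\strip}{\mathbb{S}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\Maj}{\mathrm{Maj}}
\newcommand{\Acan}{A_{\mathrm{can}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iu}{\mathrm{i}}
\newtcolorbox{resultbox}{colback=white,arc=1mm,boxrule=0.25mm}

\title{A tight composition theorem for junta complexity\\ and the power of composed form approximators}
\author{Claude}
\date{Autonomous unpublished manuscript}

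\begin{document}
\maketitle

\begin{abstract}
Let $A$ be the advantage of the best $R$-junta approximator of a composed function $g\circ f$. Blanc, Koch, Strassle, and Tan showed that when $f$ is balanced, advantage $A^4$ can be achieved in {\sl composed form}: each block of variables is summarized by one bit, and the bits are then combined. We determine the worst-case cost of composed form.

We first improve $A^4$ to $A^2$ and remove the assumption that $f$ is balanced. The combining function can be $g$ itself, and $A$ is sandwiched between a multivariate noise stability of $g$ and its square root. The exponent $2$ is optimal, and the exponent $4$ is optimal for the approximators used in the earlier work.

We then show that the remaining gap closes with a few more bits. If each block may be summarized by one of $M$ symbols, advantage $A^{1+\delta}$ is achievable, where
\[
\delta=O\Big(\min\Big\{\frac1M,\ \frac{1+\ln(1/A)}{M^2}\Big\}\Big).
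\]
This holds for all $f$, $g$, and input distributions, with no dependence on the number of blocks. It is tight up to the constant for every $M$ and every scale of $A$. The proof is by complex interpolation.
\end{abstract}

\section{Introduction}

Approximating a function by a junta is the simplest model of prediction from few features. A basic question about this model, as about any other, is how it behaves under composition. Given $f:\bits^n\to\bits$ and $g:\bits^k\to\bits$, how well can
\[
(g\circ f)(x)=g\big(f(x^{(1)}),\dots,f(x^{(k)})\big)
\]
be approximated using $R$ of its $nk$ variables, and what does a good approximator look like?

One expects a good approximator to mirror the structure of $g\circ f$ by processing the blocks separately and then combining the results. Blanc, Koch, Strassle, and Tan~\cite{BKST23} found that the optimal approximator need not have this form. Their strong composition theorem shows that one of this form nevertheless comes within a fourth power of the optimal advantage, provided $f$ is balanced.

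\paragraph{This work.} We find the right relationship between optimal and composed form approximators, for all $f$. With one bit per block the exponent is exactly $2$. With $b$ bits per block it is $1+\Theta(2^{-b})$, and the error is within a factor $1+\Theta(4^{-b})$ of optimal.

\section{Our results and techniques}

An {\sl instance} consists of $f$, $g$, a distribution $\D$ on $\bits^n$, and a budget $R$. The advantage of an approximator $F$ is $\E_{\D^k}[(g\circ f)F]$, which is one minus twice its error. We write $A$ for the largest advantage of an $R$-junta and $\mu=\E_\D[f]$. We assume $|\mu|<1$, as otherwise $g\circ f$ is almost surely constant.

\begin{definition}[$M$-ary composed form]
An approximator has {\sl $M$-ary composed form} if it equals $h(q_1(x^{(1)}),\dots,q_k(x^{(k)}))$, where $h:[M]^k\to\bits$, each $q_i:\bits^n\to[M]$ is an $r_i$-junta, and $\sum_i r_i\le R$. We write $A_M$ for the largest advantage of such an approximator.
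\end{definition}

\paragraph{Context: the quartic bound.} The composed form of~\cite{BKST23} is the case $M=2$. They call such an approximator {\sl canonical} if each $q_i$ is the best $r_i$-junta approximator $\tilde f_{r_i}$ of $f$ and $h$ is chosen optimally. Let $\Acan$ be the best canonical advantage, so that $\Acan\le A_2\le A_3\le\dots\le A$. Their main theorem states that if $\mu=0$, then
\begin{equation}\label{eq:old}
\Stab_{\vec\rho}(g)^2\le \Acan\le A\le\sqrt{\Stab_{\vec\rho}(g)}.
\end{equation}
Here $\Stab$ is multivariate noise stability (see Section~\ref{sec:prelim}), $\vec\rho_i=\E[f\tilde f_{r_i}]$, and the $r_i$ split the budget so as to maximize the stability. Hence $\Acan\ge A^4$. For general $\mu$ they show that the best canonical error is at most four times the optimal error, which says nothing when $A\le 3/4$.

\subsection{First main result: A quadratic composition theorem}

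We measure $f$ by the fraction of its variance that $r$ variables can explain. Define
\[
\tau(r)=\max_{|S|\le r}\frac{\Var_\D\big(\E[f\mid x_S]\big)}{1-\mu^2},
\qquad
\Sigma=\max_{r_1+\dots+r_k=R}\Stab_{\mu,(\tau(r_1),\dots,\tau(r_k))}(g).
\]

\begin{resultbox}
\begin{theorem}[One bit per block]\label{thm:one}
For every instance, balanced or not,
\[
\Sigma\le A_2\le A\le\sqrt\Sigma .
\]
The lower bound is achieved by an approximator $g(q_1,\dots,q_k)$ in which each $q_i$ is a threshold of a conditional expectation $\E[f\mid x_{S_i}]$. In particular $A_2\ge A^2$, and this approximator has at most twice the optimal error.
\end{theorem}
\end{resultbox}

For balanced $f$, the interval $[\Sigma,\sqrt\Sigma]$ lies inside the interval in~\eqref{eq:old} (Remark~\ref{rem:nested}). It is also notable that the combining function is $g$. With the inner functions $\tilde f_{r_i}$, this choice can have error close to $1$~\cite{BKST23}.

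Leaving the canonical class is necessary, and no choice of bits improves the exponent further.

\begin{theorem}[The exponents $2$ and $4$ are optimal]\label{thm:sharp}
For every $\gamma>0$ there is an instance with $\mu=0$ and $0<A<1$ for which
\[
\Acan\le A^{4-\gamma},\qquad A_2\le A^{2-\gamma},\qquad A_3=A.
\]
\end{theorem}

For unbalanced $f$, there is no polynomial relationship between $\Acan$ and $A$ at all (Remark~\ref{rem:unbal}).

\subsection{Second main result: Closing the gap with a few bits per block}

One would like a composition theorem with no polynomial gap. Theorem~\ref{thm:sharp} rules this out for $M=2$, but its example is defeated by a third symbol. Our main result gives the tradeoff for every $M$. Let
\[
\delta(M,\ell)=\min\Big\{\frac1M,\ \frac{1+\ell}{M^2}\Big\}.
\]

\begin{resultbox}
\begin{theorem}[$M$ symbols per block]\label{thm:main}
There are absolute constants $C,c>0$ such that the following hold for all $M\ge2$.

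\smallskip
{\bf Part I.} Every instance with $A=e^{-\ell}>0$ satisfies $A_M\ge A^{1+C\,\delta(M,\ell)}$.

\smallskip
{\bf Part II.} For every $\ell>0$ there is an instance with $\mu=0$, $\ln(1/A)=\Theta(\ell)$, and $A_M\le A^{1+c\,\delta(M,\ell)}$.
\end{theorem}
\end{resultbox}

\begin{corollary}\label{cor:main}
For every instance:
\begin{enumerate}
\item The best $M$-ary composed form has error at most $1+O(1/M^2)$ times the optimal error.
\item If $A>0$, then $\log_2\ln(e/A)+O(1)$ bits per block suffice for advantage $0.99A$.
\end{enumerate}
Both bounds are optimal up to the implied constants.
\end{corollary}

\paragraph{Techniques.} The variables that a junta reads in block $i$ matter only through the posterior mean $\nu_i$ of $f(x^{(i)})$, and $A=\E|g(\nu_1,\dots,\nu_k)|$ for the multilinear extension of $g$. Theorem~\ref{thm:one} follows quickly by rounding each $\nu_i$ to a bit without bias.

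For Theorem~\ref{thm:main} we must quantize each $\nu_i$ to $M$ values. Summing a loss over the blocks would introduce a dependence on $k$, and second moments alone lose a square. Instead we embed $\nu_i$ in a holomorphic family $N_i(u)$, defined on the strip $|\mathrm{Im}\,u|\le1$, with three properties:
\begin{itemize}
\item[$\circ$] At $u=\iu\theta$, where $\theta\approx1/M$, it equals $\nu_i$.
\item[$\circ$] On the whole strip, its second moment is at most $1$.
\item[$\circ$] On the real line, it is less informative than an $M$-level quantization of $\nu_i$.
\end{itemize}
Each property passes from one block to $k$ blocks without loss. The three lines theorem then gives $A\le A_M^{1-\theta}$. The family is even in $u$, which yields the $1/M^2$ term. Most of the work goes into constructing the family.

\section{Other related work}

\paragraph{Squared loss.} The second moment computation behind the upper bound of Theorem~\ref{thm:one} is from~\cite{BKST23}, who go on to bound $\tau$ in terms of advantage. We retain $\tau$ and add a rounding step. That a sample from the posterior at most doubles the Bayes error is the idea behind the nearest neighbor bound of Cover and Hart~\cite{CH67}. Blanc, Hayderi, Koch, and Tan~\cite{BHKT24} also pass to squared loss, in order to compare juntas with soft juntas.

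\paragraph{Channel quantization.} Quantizing a binary-input channel to $M$ outputs need lose only $O(1/M^2)$ mutual information, as shown by Kartowsky and Tal~\cite{KT17}. Bhatt, Nazer, Ordentlich, and Polyanskiy~\cite{BNOP21} and Pensia, Jog, and Loh~\cite{PJL22} show that retaining a constant {\sl fraction} of a small divergence takes logarithmically many outputs. Our example for Part II spreads information over many scales, as their tightness examples do. These works control a divergence of one channel, which suffices for testing a single hidden bit from many samples. Part I concerns an arbitrary function of $k$ different hidden bits.

\paragraph{Interpolation.} Our notion of ``less informative'' is Blackwell's~\cite{Bla53}. Bounding a norm through an analytic family is Stein's method~\cite{Ste56}. Hadamard's three circles and three lines theorems have been used to undo noise in population recovery~\cite{MS13,PSW17}.

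\section{Discussion and future work}

We do not determine the constants in Theorem~\ref{thm:main}, and $M=2$ is the only case in which we know the exact worst-case exponent. It would be interesting to find it for $M=3$. Our positive results hold for every $\D$, while our counterexamples are stated for nonuniform $\D$. Finally, the property testing results of~\cite{BKST23} rely only on upper bounds for $A$, and we do not claim to improve them.

\section{Preliminaries}\label{sec:prelim}

We write $t_+=\max(t,0)$ and $\sign(0)=1$. All constants in $O(\cdot)$, $\Omega(\cdot)$, and $\Theta(\cdot)$ are absolute.

\paragraph{Fourier analysis.} We identify $g$ with its multilinear extension to $\mathbb C^k$. Its $\mu$-biased Fourier expansion (see~\cite{OD14}) is
\[
g(z)=\sum_{T\subseteq[k]}\hat g_\mu(T)\prod_{i\in T}\frac{z_i-\mu}{\sqrt{1-\mu^2}},\qquad\text{where }\sum_T\hat g_\mu(T)^2=1 .
\]
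For $\vec\rho\in[0,1]^k$, the multivariate noise stability of $g$ is $\Stab_{\mu,\vec\rho}(g)=\sum_T\hat g_\mu(T)^2\prod_{i\in T}\vec\rho_i$. It is nondecreasing in each $\vec\rho_i$ and is at most $1$. We omit $\mu$ when it is $0$.

The first two facts below appear, in the real case, in~\cite{BKST23}.

\begin{fact}[Posterior means]\label{fact:post}
Let $q_1,\dots,q_k$ be any functions on $\bits^n$, and let $\nu_i=\E[f(x^{(i)})\mid q_i(x^{(i)})]$. Then $\E[g\circ f\mid q_1,\dots,q_k]=g(\nu)$. Hence the best advantage of a function of $q_1,\dots,q_k$ is $\E|g(\nu)|$.
\end{fact}
\begin{proof}
Given the $q_i$, the bits $f(x^{(i)})$ are independent with means $\nu_i$. The best prediction is $\sign(g(\nu))$.
\end{proof}

In particular, $A$ is the maximum of $\E|g(\nu)|$ over $\nu_i=\E[f(x^{(i)})\mid x^{(i)}_{S_i}]$ with $\sum_i|S_i|\le R$.

\begin{fact}[Second moments]\label{fact:L2}
Let $\zeta_1,\dots,\zeta_k$ be independent complex random variables with $\E\zeta_i=\mu$ and $\E|\zeta_i|^2\le1$. Then $\E|g(\zeta)|^2=\Stab_{\mu,\vec\rho}(g)\le1$, where $\vec\rho_i=(\E|\zeta_i|^2-\mu^2)/(1-\mu^2)$.
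\end{fact}
\begin{proof}
The products $\prod_{i\in T}(\zeta_i-\mu)$ are orthogonal, and $\E|\zeta_i-\mu|^2=\E|\zeta_i|^2-\mu^2$.
\end{proof}

\begin{fact}[Comparison]\label{fact:compare}
Let $\zeta$ and $\zeta'$ be integrable real random vectors, each with independent coordinates. If $\E|\zeta_i-s|\le\E|\zeta_i'-s|$ for all $i$ and all $s\in\R$, then $\E|g(\zeta)|\le\E|g(\zeta')|$.
\end{fact}
\begin{proof}
Replace the coordinates one at a time. With the others fixed, $|g|$ is either constant or a nonnegative multiple of $|z_i-s|$ for some $s$.
\end{proof}

\section{A quadratic composition theorem for juntas}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Fix sets $S_1,\dots,S_k$ with $\sum_i|S_i|\le R$. Let $\nu_i=\E[f(x^{(i)})\mid x^{(i)}_{S_i}]$. By Fact~\ref{fact:L2} and monotonicity, the maximum of $\E[g(\nu)^2]$ over such sets is $\Sigma$. Since $\E|g(\nu)|\le\sqrt{\E[g(\nu)^2]}$, Fact~\ref{fact:post} gives $A\le\sqrt\Sigma$.

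Now take sets that attain the maximum. Draw $t_1,\dots,t_k$ independently and uniformly from $[-1,1]$, and let $q_i=\sign(\nu_i-t_i)$. For fixed $x$, the $q_i$ are independent with means $\nu_i$, so $\E_t[g(q)]=g(\nu)$. By Fact~\ref{fact:post},
\[
\E_t\E_x\big[(g\circ f)\,g(q)\big]=\E_x\big[(g\circ f)\,g(\nu)\big]=\E_x\big[g(\nu)^2\big]=\Sigma .
\]
Some fixed $t$ therefore achieves advantage at least $\Sigma$. Its error is at most $(1-A^2)/2\le1-A$, which is twice the optimal error.
\end{proof}

\begin{remark}\label{rem:nested}
Let $\mu=0$ and $\rho(r)=\E[f\tilde f_r]$. Since $(\E|\nu_i|)^2\le\E\nu_i^2\le\E|\nu_i|$, we have $\rho(r)^2\le\tau(r)\le\rho(r)$. Jensen's inequality gives $\Stab_{(\vec\rho_1^{\,2},\dots,\vec\rho_k^{\,2})}(g)\ge\Stab_{\vec\rho}(g)^2$. So $\Stab_{\vec\rho}(g)^2\le\Sigma\le\Stab_{\vec\rho}(g)$ for the vector $\vec\rho$ in~\eqref{eq:old}.
\end{remark}

\section{A composition theorem with $M$ symbols per block}

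In this section we prove Part I of Theorem~\ref{thm:main}. Let $\strip=\{u\in\mathbb C:|\mathrm{Im}\,u|\le1\}$. The proof rests on two lemmas. The first concerns a single block and does not involve $g$.

\begin{lemma}[Deforming a posterior]\label{lem:deform}
There is an absolute constant $C_0$ for which the following holds. Let $\theta\in(0,1]$, and let $\nu\in[-1,1]$ be a finitely supported random variable. There is a partition of the support of $\nu$ into at most $C_0/\theta$ cells, and a random even entire function $N$, jointly distributed with $\nu$ and satisfying $\E\sup_{u\in\strip}|N(u)|<\infty$, such that:
\begin{enumerate}
\item[(i)] $N(\iu\theta)=\nu$.
\item[(ii)] For $u\in\strip$, we have $\E N(u)=\E\nu$ and $\E|N(u)|^2\le1$.
\item[(iii)] For real $u$, the variable $N(u)$ is real, and $\E|N(u)-s|\le\E|\nu'-s|$ for all $s\in\R$. Here $\nu'$ is the conditional expectation of $\nu$ given its cell.
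\end{enumerate}
\end{lemma}

\begin{lemma}[Extrapolation]\label{lem:extra}
Let $\Phi$ be even and continuous on $\strip$, and holomorphic in its interior. Suppose $|\Phi|\le1$ on $\strip$ and $|\Phi|\le B\le1$ on $\R$. If $0<\theta\le1/2$ and $|\Phi(\iu\theta)|=e^{-\ell}>0$, then
\[
\ln(1/B)\le\ell\big(1+\min\{2\theta,\ 12\theta^2(1+\ell)\}\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part I]
If $M<2C_0$, then $\delta(M,\ell)\ge1/(2C_0)^2$, and the claim follows from Theorem~\ref{thm:one}. Otherwise set $\theta=C_0/M\le1/2$.

Choose sets $S_i$ whose posterior means $\nu_i$ satisfy $A=\E|g(\nu)|$. Apply Lemma~\ref{lem:deform} independently in each block to obtain $\nu_i'$ and $N_i$. Let $q_i$ be the index of the cell containing $\nu_i$. This is an $S_i$-junta with at most $M$ values, and $\E[f\mid q_i]=\nu_i'$. By Fact~\ref{fact:post}, $B:=\E|g(\nu')|\le A_M$. Define
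\[
\Phi(u)=\E\big[\sign(g(\nu))\cdot g(N_1(u),\dots,N_k(u))\big].
\]
This function is even. By multilinearity, independence, and dominated convergence, it is continuous on $\strip$ and holomorphic inside. Property (i) gives $\Phi(\iu\theta)=A$. Property (ii) and Fact~\ref{fact:L2} give $|\Phi|\le1$ on $\strip$. Property (iii) and Fact~\ref{fact:compare} give $|\Phi|\le B$ on $\R$. Lemma~\ref{lem:extra} completes the proof.
\end{proof}

\subsection{Proof of the extrapolation lemma}

\begin{proof}[Proof of Lemma~\ref{lem:extra}]
The three lines theorem, applied to each half of $\strip$, gives $|\Phi(u)|\le B^{1-|\mathrm{Im}\,u|}$. In particular $B>0$. With $L=\ln(1/B)$ we obtain $L-\ell\le\theta L$. Hence $L\le2\ell$ and $L-\ell\le2\theta\ell$. For the other bound it suffices to prove
\begin{equation}\label{eq:second}
L-\ell\le3\theta^2L(1+L).
\end{equation}

Let $r=1/(1+L)$. If $\theta\ge r$, then \eqref{eq:second} follows from $L-\ell\le\theta L$. Suppose $\theta<r$, and put $\alpha=e^{-Lr}$. On the disc $|u|<r$ we have $|\Phi|\le B/\alpha$. As $\Phi$ is even, we can write $\Phi(u)=(B/\alpha)F(u^2/r^2)$, where $F$ is holomorphic on the unit disc, $|F|\le1$, and $|F(0)|\le\alpha$. The Schwarz--Pick lemma gives
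\[
|F(z)|\le\frac{\alpha+|z|}{1+\alpha|z|}\le\alpha+(1-\alpha^2)|z|.
\]
Taking $u=\iu\theta$, and using $Lr\le1$,
\[
e^{L-\ell}\le1+2\sinh(Lr)\,\theta^2/r^2\le1+3L\theta^2/r .
\]
This implies \eqref{eq:second}.
\end{proof}

\subsection{Choosing the cells}

The next lemma says that a slight shrinkage, of strength $\eta$, pays for quantization to few cells. In its application, $v$ is a quantile of the posterior and $e^{-\xi(v)}$ is the magnitude at that quantile. Both rare values and small values are shrunk more strongly.

\begin{lemma}\label{lem:cut}
Let $\beta,Q\in(0,1]$, and let $\xi:(0,Q]\to[0,\infty)$ be a nondecreasing step function. Define
\[
\kappa(v)=\max\{1,\ \xi(v),\ \ln(1/v)\},\qquad \eta(v)=\tanh^2(\beta\kappa(v)).
\]
There is a set $V\subseteq[0,Q]$ of size $O(1/\beta)$, containing $0$ and $Q$, such that for all $s\ge0$,
\begin{equation}\label{eq:cut}
\int_0^Q\big(1-\eta(v)-se^{\xi(v)}\big)_+\,dv\ \le\ \max_{w\in V}\int_0^w\big(1-se^{\xi(v)}\big)\,dv .
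\end{equation}
\end{lemma}

\begin{proof}
For an open interval $(v_1,v_2)$, let $d$ denote the supremum minus the infimum of $\xi$ on it. Call the interval {\sl good} if
\begin{equation}\label{eq:good}
\int_{v_1}^{v_2}(y-\eta)_+\,dv\le\int_0^{v_1}\min(y,\eta)\,dv\qquad\text{for all }0\le y\le1-e^{-d}.
\end{equation}

\paragraph{Good intervals suffice.} Suppose that consecutive points of $V$ always bound a good interval. Fix $s$, and let $p=1-se^{\xi}$, a nonincreasing function. Let $v_1$ be the largest point of $V$ such that $p>0$ on $(0,v_1)$. If $v_1=Q$, then \eqref{eq:cut} holds with $w=Q$.

Otherwise let $v_2$ be the next point of $V$. Then $p\le0$ somewhere in $(v_1,v_2)$, and hence on all of $[v_2,Q]$. So $y:=\sup_{(v_1,v_2)}p_+$ is at most $1-e^{-d}$. Also $p\ge y$ on $(0,v_1)$. Since $(p-\eta)_+=p-\min(p,\eta)$,
\[
\int_0^Q(p-\eta)_+\le\int_0^{v_1}p-\int_0^{v_1}\min(y,\eta)+\int_{v_1}^{v_2}(y-\eta)_+\le\int_0^{v_1}p .
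\]
It remains to cut $(0,Q)$ into $O(1/\beta)$ good intervals.

\paragraph{Levels and pieces.} Let $\Lambda=\inf\kappa\ge1$ and $v_*=e^{-\Lambda}$. For every $\eps>0$, some $v\ge e^{-\Lambda-\eps}$ has $\xi(v)\le\Lambda+\eps$. Hence $v_*\le Q$, and $\xi\le\Lambda$ on $(0,v_*)$. It follows that
\[
\kappa(v)=\ln(1/v)\ \text{ on }(0,v_*),\qquad \kappa(v)=\max\{\Lambda,\xi(v)\}\ \text{ on }(v_*,Q).
\]
Put $\kappa_j=2^j\Lambda$ and $\eta_j=\tanh^2(\beta\kappa_j)$. Let $J\ge0$ be the least integer with $\beta\kappa_J\ge1$, so that $J\le\sum_{j<J}\kappa_j\le2/\beta$. For $j<J$, {\sl level} $j$ is the set where $\kappa_j\le\kappa<\kappa_{j+1}$. Level $J$ is the set where $\kappa\ge\kappa_J$. Each level meets $(0,v_*)$ in an interval, its {\sl left piece}, and meets $(v_*,Q)$ in an interval, its {\sl right piece}. We put the endpoints of all nonempty pieces in $V$ and subdivide each piece separately.

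Consider a piece of level $j$ with left endpoint $w>0$. On this piece define
\[
t(v)=v-w+4^{-j}w\in[4^{-j}w,1].
\]
We have $\eta\ge\eta_j$ on the piece. We also have $\eta\ge\eta_0\ge4^{-j}\eta_j$ everywhere, because $\tanh 2z\le2\tanh z$ for $z\ge0$. Let $(v_1,v_2)$ be a subinterval of the piece. If $y\le\eta_j$, the left side of \eqref{eq:good} vanishes. If $y>\eta_j$, the left side is at most $(t(v_2)-t(v_1))(y-\eta_j)$ and the right side is at least $\eta_jt(v_1)$. So the subinterval is good whenever
\begin{equation}\label{eq:test}
\Big(\frac{t(v_2)}{t(v_1)}-1\Big)\min\{d,\ 1-\eta_j\}\le\eta_j .
\end{equation}

\paragraph{Levels $j<J$.} On a piece of level $j$, the function $\xi$ varies by at most $G$ and $\ln t$ varies by at most $H$, where
\[
(G,H)=(\Lambda,\ \kappa_{j+1}+2j)\ \text{ on the left},\qquad (G,H)=(\kappa_{j+1},\ \Lambda+2j)\ \text{ on the right}.
\]
In both cases $H\le4\kappa_j$ and $GH\le4(j+1)2^j\Lambda^2$. Since $\beta\kappa_j<1$, we also have $\eta_j\ge(\beta\kappa_j)^2/2$.

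Let $\sigma=\min\{1,\sqrt{\eta_jH/G}\}$. Cut each time $t$ grows by a factor $1+\sigma$, and each time $\xi$ crosses a multiple of $\eta_j/\sigma$. The resulting open intervals satisfy \eqref{eq:test}. The number of cuts is at most
\[
\frac{2H}{\sigma}+\frac{G\sigma}{\eta_j}+1\ \le\ 2H+3\sqrt{GH/\eta_j}+1\ =\ O\Big(\kappa_j+\frac1\beta\sqrt{(j+1)2^{-j}}\Big).
\]
These bounds sum to $O(1/\beta)$ over $j<J$.

\paragraph{Level $J$.} Let $\lambda=\cosh^2(\beta\kappa_J)=1/(1-\eta_J)$. Since $\beta\kappa_J\ge1$, we have $\ln\lambda\ge\beta2^J\Lambda/2$.

On the right piece, cut each time $t$ grows by a factor $\lambda$. Then \eqref{eq:test} holds, and there are at most $(\Lambda+2J)/\ln\lambda=O(1/\beta)$ cuts.

On the left piece, cut each time $\xi$ crosses a multiple of $\ln\lambda$. Then $1-e^{-d}\le\eta_J$, so the left side of \eqref{eq:good} vanishes. There are at most $1+\Lambda/\ln\lambda=O(1/\beta)$ cuts.
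\end{proof}

\subsection{Proof of the deformation lemma}

\begin{proof}[Proof of Lemma~\ref{lem:deform}]
Treat the conditional laws given $\nu\le0$ and given $\nu>0$ separately, using disjoint cells. Properties (i)--(iii) are preserved by mixing the two constructions and by negation. We may therefore assume $\nu\le0$. Put
\[
P=\frac{1+\nu}2\in[0,\tfrac12],\qquad m=\E P,\qquad X=P-m\in[-m,\tfrac12-m].
\]
If $X\equiv0$, take one cell and $N\equiv\nu$. Otherwise let $Q=\E X_+/m=\E(-X)_+/m\in(0,1]$.

\paragraph{A two-point decomposition.} We use the standard representation of a centered law as a mixture of centered two-point laws. List the positive values $t$ of $X$ in decreasing order. Assign them consecutive half-open intervals $I_t$ of length $|t|\Pr[X=t]/m$, which partition $(0,Q]$, and set $b(v)=t$ on $I_t$. Do the same for the negative values, in decreasing order of $|t|$, and set $a(v)=|t|$ on $I_t$. Thus $a$ and $b$ are nonincreasing, $a\le m$, and $a+b\le\frac12$.

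Given $X=t\ne0$, draw $v$ uniformly from $I_t$. Given $X=0$, set $v=Q$. For any integrable $F$,
\begin{equation}\label{eq:twopoint}
\E\big[F(X,v)\mathbf 1_{X\ne0}\big]=m\int_0^Q\Big(\frac{F(b(v),v)}{b(v)}+\frac{F(-a(v),v)}{a(v)}\Big)dv .
\end{equation}
Define
\[
K(v)=\frac1{32}\ln\frac{m}{a(v)b(v)v},\qquad
\psi_u(v)=\frac{\cos^2(K(v)u)}{\cosh^2(K(v)\theta)},\qquad
N(u)=2\big(m+\psi_u(v)X\big)-1 .
\]
The function $N$ is even and entire. Property (i) holds because $\psi_{\iu\theta}=1$.

\paragraph{Property (ii).} Note that $m/(ab)\ge2$. For $u\in\strip$ we have $|\cos(Ku)|\le e^K$, so
\[
|\psi_u|^2\le e^{4K}\le\Big(\frac m{ab}\Big)^{1/4}\big(v^{-1/2}\big)^{1/4}.
\]
This bound gives the required integrability. By \eqref{eq:twopoint}, $\E[\psi_uX]=0$, so $\E N(u)=\E\nu$. Next we have three estimates:
\[
\int_0^Q\frac m{ab}(a+b)\,dv\le1,\qquad
\int_0^Qv^{-1/2}(a+b)\,dv\le1,\qquad
\int_0^Q(a+b)\,dv=\frac{\E X^2}m\le\frac12-m .
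\]
The first is \eqref{eq:twopoint} with $F=1$. The second uses $a+b\le\frac12$ and $Q\le1$. The third uses \eqref{eq:twopoint} and $\E P^2\le m/2$. H\"older's inequality for the measure $(a+b)\,dv$, with exponents $4,4,2$, now gives
\[
\E|\psi_uX|^2=m\int_0^Q|\psi_u|^2(a+b)\,dv\le m\sqrt{\tfrac12-m}\le m(1-m).
\]
Hence $\E|N(u)|^2=(2m-1)^2+4\E|\psi_uX|^2\le1$.

\paragraph{Property (iii).} Let $\xi_+=\ln(1/b)\ge\ln2$ and $\xi_-=\ln(m/a)\ge0$. Both are nondecreasing step functions. Since $32K=\xi_++\xi_-+\ln(1/v)$,
\[
K\ge\tfrac1{50}\max\{1,\ \xi_\pm,\ \ln(1/v)\}.
\]
Apply Lemma~\ref{lem:cut} to each of $\xi_\pm$ with $\beta=\theta/50$, obtaining functions $\eta_\pm$ and sets $V_\pm$. For real $u$,
\[
0\le\psi_u\le\cosh^{-2}(K\theta)\le1-\eta_\pm .
\]

We now define the partition in terms of $X$. Each value $b(w)$ with $w\in V_+\setminus\{0\}$ is a singleton cell, and so is each value $-a(w)$ with $w\in V_-\setminus\{0\}$. Each maximal run of the remaining values is also a cell. There are $O(1/\theta)$ cells. Let $X'$ be the conditional expectation of $X$ given its cell.

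We must show $\E|\psi_uX-s|\le\E|X'-s|$ for all real $u$ and $s$. Suppose $s\ge0$. Every centered $Y$ satisfies $\E|Y-s|=s+2\E(Y-s)_+$, so it suffices to compare positive parts. By \eqref{eq:twopoint} and \eqref{eq:cut},
\[
\E(\psi_uX-s)_+\le m\int_0^Q\Big(1-\eta_+-\frac sb\Big)_+dv\le\max_{w\in V_+}\ m\int_0^w\Big(1-\frac sb\Big)dv .
\]
The term with $w=0$ vanishes. Fix $w\in V_+\setminus\{0\}$. The last integral is affine in its upper limit as that limit ranges over $I_{b(w)}$, so it is bounded by its value at one of the two endpoints. After multiplication by $m$, these values are $\E[(X-s)\mathbf 1_E]$ for $E=\{X>b(w)\}$ and for $E=\{X\ge b(w)\}$. Both events are unions of cells, so
\[
\E[(X-s)\mathbf 1_E]=\E[(X'-s)\mathbf 1_E]\le\E(X'-s)_+ .
\]
For $s<0$, apply the same argument to $-X$, using $\xi_-$ and $V_-$ and writing $|s|/a=(|s|/m)e^{\xi_-}$.
\end{proof}

\subsection{Proof of the corollary}

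\begin{proof}[Proof of Corollary~\ref{cor:main}]
The first claim is trivial if $A=0$, so let $A=e^{-\ell}$. Part I gives
\[
A-A_M\le CA\,\ell(1+\ell)/M^2.
\]
The first claim follows because $\ell(1+\ell)e^{-\ell}\le2(1-e^{-\ell})$. The second follows by taking $M$ to be a large constant multiple of $1+\ell$.

For optimality we use Part II. With $\ell=1$ it gives an instance in which $1-A_M\ge(1+\Omega(1/M^2))(1-A)$. With $\ell\ge M$ it gives $A_M/A\le e^{-\Omega(\ell/M)}$, so $M=\Omega(\ell)$ is necessary for advantage $0.99A$.
\end{proof}

\section{Counterexamples to stronger composition theorems}

We first show that any distribution of posterior means arises from a junta problem.

\begin{lemma}[Realization]\label{lem:realize}
Let $(y,z)$ be jointly distributed on $\bits\times\bits^t$, and let $g:\bits^k\to\bits$. There is an instance with $\mu=\E y$ in which, for independent copies $(y_i,z_i)$,
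\[
A=\E\big|g\big(\E[y_1\mid z_1],\dots,\E[y_k\mid z_k]\big)\big|,\qquad
A_M=\max_{q}\E\big|g\big(\E[y_1\mid q_1(z_1)],\dots,\E[y_k\mid q_k(z_k)]\big)\big| .
\]
The maximum is over $q_1,\dots,q_k:\bits^t\to[M]$.
\end{lemma}
\begin{proof}
Set $R=kt$. A draw from $\D$ is $(z,s)$, where $s\in\bits^{R+1}$ is uniform subject to $\prod_js_j=y$. Let $f(z,s)=\prod_js_j$. Any $R$ coordinates of $s$ are independent of $(y,z)$. By averaging, the coordinates of $s$ that an $R$-junta reads can be replaced by constants without decreasing its advantage. This preserves composed form. The budget suffices to read every $z_i$, so Fact~\ref{fact:post} gives both formulas.
\end{proof}

To realize a finitely supported $\nu\in[-1,1]$, let $z$ encode $\nu$ and draw $y$ with mean $\nu$.

\subsection{The tradeoff is tight for every $M$}

Let $\Gamma(\tau)=\frac2\pi\arcsin\sqrt\tau$.

\begin{lemma}[Majority]\label{lem:maj}
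Fix $\tau_0<1$. Let $\nu_1,\dots,\nu_k\in[-1,1]$ be independent and centered, with $\tau:=\frac1k\sum_i\E\nu_i^2\le\tau_0$. Then $\E|\Maj_k(\nu)|=\Gamma(\tau)+o(1)$ as odd $k\to\infty$, uniformly in the laws of the $\nu_i$.
\end{lemma}
\begin{proof}
Passing to subsequences, we may assume that $\tau$ converges, and we write $\tau$ for the limit. Then $\frac1k\sum\nu_i^2\to\tau$ in probability, and $k^{-1/2}\sum\nu_i$ converges in law to $\sqrt\tau Z$ for a standard Gaussian $Z$. Given $\nu$, a sum of independent bits with means $\nu_i$ has variance $\sum(1-\nu_i^2)$. By the Berry--Esseen theorem, $\E|\Maj_k(\nu)|$ therefore tends to
\[
\E\big[\sign(Z)\,\sign(\sqrt\tau Z+\sqrt{1-\tau}Z')\big],
\]
where $Z'$ is an independent copy of $Z$. By Sheppard's formula this equals $\Gamma(\tau)$.
\end{proof}

\begin{lemma}[A posterior with many scales]\label{lem:scales}
For $M\ge2$ and $1\le t\le M$, there is a centered, finitely supported $\nu^{(t)}\in[-1,1]$ whose second moment $\tau_t$ lies in $[e^{-2t},e^{-t/2}]$ and which has the following property. Every random variable $\nu'$ with at most $M$ values satisfies
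\[
\E(\nu^{(t)}-\nu')^2\ge\frac{\tau_t\,t^2}{32M^2}.
\]
\end{lemma}
\begin{proof}
Let $r=e^{-t/M}$. For $0\le j<M$, give each of the values $\pm r^j$ probability proportional to $r^{-2j}$. Then $1/\tau_t=\frac1M\sum_je^{2tj/M}$. This is at most $e^{2t}$, and by Jensen's inequality it is at least $e^{t/2}$.

Each of the $2M$ values contributes $\tau_t/(2M)$ to the second moment. The open intervals of radius $r^j(1-r)/2$ around the points $\pm r^j$ are disjoint, so at least $M$ of them contain no value of $\nu'$. Hence $\E(\nu^{(t)}-\nu')^2\ge\tau_t(1-r)^2/8$. Finally, $1-r\ge t/(2M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Part II]
It suffices to find an instance with $\ln(1/A)=\Theta(\ell)$ and $\ln(A/A_M)=\Omega(\ell\,\delta(M,\ell))$.

Suppose $\nu$ is centered, with second moment $\tau<1$, and every $M$-valued $\nu'$ has $\E(\nu-\nu')^2\ge\Delta$. When $\nu'$ is a conditional expectation of $\nu$, this says $\E\nu'^2\le\tau-\Delta$. Realizing $\nu$ with $g=\Maj_k$, Lemmas~\ref{lem:realize} and~\ref{lem:maj} give
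\[
A=\Gamma(\tau)+o(1),\qquad A_M\le\Gamma(\tau-\Delta)+o(1).
\]
We take $k$ large enough that the $o(1)$ terms are negligible.

\paragraph{The case $1\le\ell\le M$.} Take $\nu=\nu^{(\ell)}$. Since $\frac2\pi\sqrt\tau\le\Gamma(\tau)\le\sqrt\tau$, we have $\ln(1/A)=\Theta(\ell)$. Convexity of $\arcsin$ on $[0,1]$ gives $\Gamma(\tau-\Delta)\le\sqrt{1-\Delta/\tau}\;\Gamma(\tau)$. Hence $\ln(A/A_M)=\Omega(\ell^2/M^2)$.

\paragraph{The case $\ell>M$.} Take $\nu=\nu^{(M)}$, and let $g$ be the product of $\lceil\ell/M\rceil$ copies of $\Maj_k$ on disjoint variables. Both formulas of Lemma~\ref{lem:realize} factor over the copies. By the previous case, $\ln(1/A)=\Theta(\ell)$ and $\ln(A/A_M)=\Omega(\ell/M)$.

\paragraph{The case $\ell<1$.} With probability $\ell^2$ draw $\nu$ as $\nu^{(1)}$, and otherwise draw it uniformly from $\bits$. Then $1-\tau=\ell^2(1-\tau_1)$, and we may take $\Delta=\ell^2\tau_1/(32M^2)$. We have $\tau\ge e^{-2}$ and $1-\Gamma(\tau)=\Gamma(1-\tau)=\Theta(\ell)$, so $\ln(1/A)=\Theta(\ell)$. On $[\tau-\Delta,\tau]$ we have $1-s\le2\ell^2$, so
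\[
\Gamma'(s)=\frac1{\pi\sqrt{s(1-s)}}=\Omega(1/\ell).
\]
Hence $\ln(A/A_M)\ge A-A_M=\Omega(\ell/M^2)$.
\end{proof}

\subsection{The exponents $2$ and $4$ are optimal}

We use two classical inequalities for a martingale difference sequence $d_1,\dots,d_m$ with filtration $(\mathcal F_j)$. The von Bahr--Esseen inequality~\cite{vBE65} states that
\begin{equation}\label{eq:vbe}
\E\Big|\sum_jd_j\Big|^p\le2\sum_j\E|d_j|^p\qquad\text{for }1\le p\le2 .
\end{equation}
The Burkholder--Rosenthal inequality~\cite{Bur73} gives
\begin{equation}\label{eq:br}
\E\Big|\sum_jd_j\Big|^3=O\bigg(\E\Big(\sum_j\E[d_j^2\mid\mathcal F_{j-1}]\Big)^{3/2}+\sum_j\E|d_j|^3\bigg).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $0<\eps\le\frac12$. Let $\nu$ be $0$ with probability $\eps$, and uniform in $\bits$ otherwise. Encode it by two bits $z=(z',z'')$, where $z'=1$ iff $\nu=1$, and $z''=1$ iff $\nu=-1$. Let $g$ be the Tribes function, the \textsc{Or} of $m=\lfloor2^w\ln2\rfloor$ disjoint \textsc{And}s of width $w$, with $1$ meaning true. Apply Lemma~\ref{lem:realize}. Since $z$ takes three values, $A_3=A$.

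\paragraph{A general estimate.} Let $\zeta_i\in[-1,1]$ be independent and centered. Define
\[
P_i=\frac{1+\zeta_i}2,\qquad Z_j=\prod_{i\in\text{tribe }j}P_i,\qquad W=\prod_{j=1}^m(1-Z_j),\qquad Y=W-\E W.
\]
Then $g(\zeta)=1-2W$ and $\E W=(1-2^{-w})^m=\frac12+O(2^{-w})$. Thus $\E|g(\zeta)|=2\E|Y|\pm O(2^{-w})$.

Revealing the $Z_j$ in order writes $Y$ as a sum of martingale differences with $|d_j|\le|Z_j-\E Z_j|$. If $2\E P_i^p\le c_p$ for all $i$, then $\sum_j\E Z_j^p\le c_p^w$. Necessarily $c_p\ge2^{1-p}$, so \eqref{eq:vbe} gives
\begin{equation}\label{eq:tribes}
\E|g(\zeta)|=O\big(c_p^{w/p}\big)\qquad\text{for }1\le p\le2 .
\end{equation}

\paragraph{The optimal junta.} For $\zeta_i=\nu_i$ we have $2\E P_i^2=1-\eps/2$ and $2\E P_i^3=1-3\eps/4$. Put $\sigma=(1-\eps/2)^{w/2}$. For large $w$,
\[
\E Y^2=\big((1-2^{-w})^2+\Var Z_1\big)^m-(1-2^{-w})^{2m}\ge m(1-2^{-w})^{2m}\,\Var Z_1=\Omega(\sigma^2).
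\]
Since $(1-3\eps/4)^2\le(1-\eps/2)^3$, inequality \eqref{eq:br} gives $\E|Y|^3=O(\sigma^3)$. By Cauchy--Schwarz, $\E|Y|\ge(\E Y^2)^2/\E|Y|^3=\Omega(\sigma)$. Together with \eqref{eq:tribes}, this yields
\[
A=\Theta\big((1-\eps/2)^{w/2}\big).
\]

\paragraph{One bit per block.} A bit of $z$ must merge two of its three values. Merging $\nu=1$ with $\nu=-1$ gives $\zeta_i\equiv0$, and each of the other two merges gives $\E\zeta_i^2=(1-\eps)/(1+\eps)$. So we may take $c_2=1/(1+\eps)$ in \eqref{eq:tribes}, and
\[
A_2=O\big((1+\eps)^{-w/2}\big).
\]

\paragraph{The bit $z'$.} Let $A'$ be the best advantage of a function of $z'_1,\dots,z'_k$. Here $P_i=1$ with probability $(1-\eps)/2$, and $P_i=\eps/(1+\eps)$ otherwise. So we may take $c_p=1-\eps+\eps^p$, and
\[
A'=O\big((1-\eps+\eps^p)^{w/p}\big).
\]

Fix $p\in(1,2]$. As $w\to\infty$ and then $\eps\to0$, the three estimates give
\[
\ln\frac1A=\Big(\frac14+o(1)\Big)\eps w,\qquad
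\ln\frac1{A_2}\ge\Big(\frac12-o(1)\Big)\eps w,\qquad
\ln\frac1{A'}\ge\Big(\frac1p-o(1)\Big)\eps w .
\]
Choose $p$ close to $1$, then $\eps$ small, and then $w$ large. We obtain $0<A<1$, $A_2<A^{2-\gamma}$, and $A'<A^{4-\gamma}$.

\paragraph{Making $z'$ canonical.} Replace the value $0$ of $\nu$ by $-\alpha$ for a small $\alpha>0$, and give the values $\pm1$ probabilities $(1-\eps\pm\eps\alpha)/2$. The mean remains $0$, and we still have $A_3=A$. The quantities $A$, $A_2$, and $A'$ are continuous in $\alpha$, so the strict inequalities persist for small $\alpha$.

Now $\nu$ never vanishes and $\sign(\nu)=z'$. Hence $\tilde f_r=z'$ almost surely for every $1\le r\le R$, while $\tilde f_0$ is constant. Every canonical approximator is thus a function of $z'_1,\dots,z'_k$, and $\Acan\le A'$.
\end{proof}

\begin{remark}[Unbalanced $f$]\label{rem:unbal}
Realize $\nu$ uniform on $\{\frac14,\frac34\}$, and take $g(y)=\sign(\sum_iy_i-k/2)$. Every $\tilde f_r$ with $r\le R$ is the constant $1$, as in the counterexample to Conjecture~2 of~\cite{BKST23}. So $\Acan=|\E[g\circ f]|\to0$ as $k\to\infty$. On the other hand, by the central limit theorem, the approximator $\sign(\sum_i\nu_i-k/2)$ has advantage $\Omega(1)$.
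\end{remark}

\end{document}
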